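\documentclass[final,1p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\kl}{\mathrm{kl}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\begin{frontmatter}
\title{Dimensions of locally correctable affine-invariant codes over $\GF(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Affine-invariant codes include the extended narrow-sense primitive BCH codes, the Reed--Muller codes and the lifted Reed--Solomon codes, and are a main source of codes with local algorithms. Their dimension is understood when the number of queries is constant. At constant rate, however, only a logarithmic lower bound on the number of queries has been available. In this paper, we bound the dimension of linear affine-invariant codes of length $n$ in fixed characteristic for any number of queries. We prove that local correction of a constant fraction of errors at constant rate requires $n^{\Omega(1)}$ queries, over every alphabet and even for adaptive correctors. We also prove that constant rate forces the dual distance to be at least $n^{(1-o(1))/\log_2\ln n}$. Lifted Reed--Solomon codes show that the first bound has the right form, and that the exponent in the second is optimal up to a factor $O(\ln\ln\ln n)$.
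\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $p$ be a prime, let $q$ be a power of $p$, and put $n=p^m$. We index coordinates by $\GF(n)$, so that a linear code $\C$ of length $n$ over $\GF(q)$ is a $\GF(q)$-space of functions $\GF(n)\to\GF(q)$. Its \emph{rate} is $R=\dim(\C)/n$, and its \emph{dual distance} $d^\perp$ is the minimum distance of $\C^\perp$. The code is \emph{affine-invariant} if $f(ux+v)\in\C$ for all $f\in\C$, $u\in\GF(n)^*$ and $v\in\GF(n)$. Every code that is invariant under the full affine group of a vector space with $n$ elements is of this kind. All codes below are linear. In asymptotic statements $p$ is fixed, while $q$ may vary freely with $n$.

Let $r\ge1$ be an integer and $0<\delta\le1$. The code $\C$ is \emph{$(r,\delta)$-locally correctable} if there is a randomized algorithm with the following property. Given a coordinate $z$ and a word that differs from some $c\in\C$ in at most $\delta n$ positions, it reads at most $r$ symbols of the word, possibly adaptively, and returns $c(z)$ with probability at least $2/3$.

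Affine-invariant codes were described by Kasami, Lin and Peterson \cite{KLP} in connection with BCH codes. One short parity check of such a code produces many others, and since the work of Kaufman and Sudan \cite{KS} the class has been searched for good locally testable and locally correctable codes. The main success is due to Guo, Kopparty and Sudan \cite{GKS}. For each fixed $b$, their lifted Reed--Solomon codes have rate close to $1$ and correct a constant fraction of errors with $n^{1/b}$ queries. Outside this class one can do better. Starting from multiplicity codes \cite{KSY}, Kopparty, Meir, Ron-Zewi and Saraf \cite{KMRS} reached $\exp(O(\sqrt{\ln n\ln\ln n}))$ queries with constant $R$ and $\delta$.

Much less is known about the limits of affine invariance. Ben-Sasson and Sudan \cite{BS} proved that a parity check of weight $r$ forces the dimension to be at most $m^{r+O(1)}$. Bhattacharyya and Gopi \cite{BG} obtained bounds of this kind for nonlinear codes and constant $r$, and testers with a linear number of queries were treated in \cite{GSVW}. At constant rate, the method of \cite{BS} gives only $r=\Omega(\ln n)$, which is barely more than what is known for arbitrary codes \cite{KT}. To the best of our knowledge, it has remained open whether an affine-invariant code with constant $R$ and $\delta$ can be locally correctable with $n^{o(1)}$ queries, or even with polylogarithmically many.

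In this paper, we answer this question in the negative. For an affine-invariant code with $0<R<1$ we prove that
$$
R\le 4\ln(d^\perp)\cdot 2^{-\lfloor m/\lceil\log_p d^\perp\rceil\rfloor}.
$$
If the code is $(r,\delta)$-locally correctable with $\delta n\ge2$, we prove further that
$$
R\le 16\ln(120p/\delta)\cdot 2^{-\lfloor m/\lceil\log_p (r+1)\rceil\rfloor}.
$$
Hence constant rate implies $d^\perp\ge n^{(1-o(1))/\log_2\ln n}$, and constant $R$ and $\delta$ imply $r\ge n^{\Omega(1)}$.

Our use of digits resembles the method by which Liu, Ding and Li \cite{LDL} computed dimensions of BCH codes. They treat a short interval of exponents as a block of digits, and follow this block under the shifts that generate a cyclotomic coset. We use the shifts of one interval that occupy disjoint blocks of digits, and show that each block costs the code a factor $2$ in rate. The factor $2$ comes from the linear form \cite{Lec} of a sumset inequality of Petridis \cite{Pet}.

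\section{Some general results on affine-invariant codes}

For integers $a\le a'$, write $[a,a']=\{a,a+1,\ldots,a'\}$. Digits always refer to the $p$-adic expansion. For nonnegative integers $a$ and $j$, we write $a\preceq j$ if each digit of $a$ is at most the corresponding digit of $j$. We put $\ln^+t=\max\{\ln t,0\}$ and $0^0=1$.

Let $K$ be the algebraic closure of $\GF(p)$, and let $\C_K$ be the $K$-span of $\C$. It has the same dimension as $\C$ and is orthogonal to $\C^\perp$. Each function $\GF(n)\to K$ is given by a unique polynomial of degree less than $n$. The following lemma is essentially due to \cite{KLP}. We include a proof since no relation between $q$ and $n$ is assumed here.

\begin{lemma}\label{lem-T}
Let $\C$ be affine-invariant. Then $\C_K$ has a basis $\{x^j: j\in T\}$ with $T\subseteq[0,n-1]$. Moreover, $j\in T$ and $a\preceq j$ imply $a\in T$.
\end{lemma}

\begin{proof}
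Let $0\ne f\in\C_K$ and write $f(x+v)=\sum_{s=0}^{n-1}v^sf_s(x)$. The matrix $(v^s)$, where $v\in\GF(n)$ and $s\in[0,n-1]$, is invertible. Hence every $f_s$ lies in $\C_K$. Taking $s=\deg f$ gives $1\in\C_K$, and so $g=f-f(0)\in\C_K$.

The matrix $(u^j)$, where $u\in\GF(n)^*$ and $j\in[1,n-1]$, is also invertible. Thus each monomial of $g$ is a combination of the functions $g(ux)$. This proves the first claim.

For $f=x^j$ we have $f_{j-a}=\binom ja x^a$. By Lucas' theorem, this is nonzero when $a\preceq j$.
\end{proof}

We call $T$ the \emph{degree set} of $\C$. If $j$ is uniformly distributed on $[0,n-1]$, then
\begin{equation}\label{eq-rate}
R=\Pr[j\in T].
\end{equation}
The dimension bound of \cite{BS} rests on the following statement, which we quote only for comparison.

\begin{theorem}\label{thm-BS}
Let $\GF(q)\subseteq\GF(n)$, and let $\C$ be affine-invariant with $0<R<1$. Then the digit sum of every $j\in T$ is at most $d^\perp-2$.
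\end{theorem}

This theorem is strong when $d^\perp$ is constant. But no digit sum exceeds $m(p-1)$, so it gives no information once $d^\perp\ge m(p-1)+2$. The next two sections deal with that range.

\section{The case that $\C^\perp$ has a subcode of small support}

\subsection{Auxiliary results about blocks of digits}\label{sec-blocks}

Fix a nonempty set $W\subseteq\GF(n)^*$. Let $A$ be the algebra of all functions $W\to K$, and let $x\in A$ be the inclusion map. Put
$$H=\Big\{f\in A:\sum_{z\in W}f(z)=0\Big\}.$$
For subspaces $X$ and $U$ of $A$, let $XU$ be the span of the products $fg$ with $f\in X$ and $g\in U$. The \emph{support} $\supp X$ is the set of points at which some element of $X$ is nonzero. Note that $\supp(XU)=\supp X$ if $1\in U$. For $X\neq0$, define
$$
\Delta(X)=\ln\frac{|\supp X|}{\dim X},\qquad D(X)=\min_{0\ne X'\subseteq X}\Delta(X'),
$$
where $X'$ runs over subspaces. We call $D(X)$ the \emph{defect} of $X$. It is nonnegative, and it does not increase when $X$ is enlarged.

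For an integer $j\ge0$, let $V_j\subseteq A$ be the span of the $x^a$ with $a\preceq j$. For $y\in A$ and $L\ge1$, let $P_L(y)$ be the span of $1,y,\ldots,y^{L-1}$. Comparing digits, we obtain
\begin{equation}\label{eq-nocarry}
V_jV_{j'}=V_{j+j'}\quad\text{if adding $j$ and $j'$ produces no carry,}
\end{equation}
and
\begin{equation}\label{eq-run}
V_{p^i(p^\ell-1)}=P_{p^\ell}\big(x^{p^i}\big)\quad\text{for all } i,\ell\ge0.
\end{equation}
Each function $x^{p^i}$ is injective and nowhere zero on $W$.

\begin{lemma}\label{lem-compl}
Let $p^k\ge|W|$, $i\ge0$ and $j\in[0,p^k-1]$. Put $\bar\jmath=p^k-1-j$. Then $V_{p^ij}V_{p^i\bar\jmath}=A$.
\end{lemma}

\begin{proof}
By \eqref{eq-nocarry} and \eqref{eq-run}, the product is $P_{p^k}(x^{p^i})$. This equals $A$ by Lagrange interpolation.
\end{proof}

We will show that two complementary blocks halve the defect on average. The tool is Petridis' lemma \cite{Pet}, which was carried over to algebras by Lecouvey \cite[Section 4]{Lec}. We recall the proof in our setting.

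\begin{lemma}\label{lem-Pet}
Let $X,U,U'$ be subspaces of $A$ with $X\ne0$ and $1\in U'$. Among the nonzero subspaces of $X$, let $X_1$ minimize $\kappa=\dim(X_1U)/\dim X_1$. Then
$$\dim(X_1UU')\le\kappa\dim(X_1U').$$
\end{lemma}

\begin{proof}
Since $K$ is infinite, every element of $A$ becomes a unit after adding a suitable constant. Thus $U'$ is spanned by units $u_1,\ldots,u_s$. Put $M_i=u_1X_1+\cdots+u_iX_1$ and $M_0=0$. We prove $\dim(M_iU)\le\kappa\dim M_i$ by induction on $i$.

Let $X_2=X_1\cap u_i^{-1}M_{i-1}$. Then
$$\dim M_i=\dim M_{i-1}+\dim X_1-\dim X_2.$$
The space $u_iX_2U$ lies in both $M_{i-1}U$ and $u_iX_1U$, and its dimension is at least $\kappa\dim X_2$ by the choice of $X_1$. Therefore
$$
\dim(M_iU)\le\kappa\dim M_{i-1}+\kappa\dim X_1-\kappa\dim X_2=\kappa\dim M_i.
$$
The case $i=s$ is the claim.
\end{proof}

\begin{lemma}\label{lem-half}
Let $U$ and $U'$ be subspaces of $A$ that contain $1$ and satisfy $UU'=A$. Then for every nonzero subspace $X$,
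$$D(XU)+D(XU')\le D(X).$$
\end{lemma}

\begin{proof}
Replace $X$ by a subspace at which the minimum $D(X)$ is attained. This preserves the right side and does not decrease the left side. We may thus assume $D(X)=\Delta(X)$.

Take $X_1$ and $\kappa$ as in Lemma \ref{lem-Pet}. The space $X_1UU'=X_1A$ consists of all functions vanishing outside $\supp X_1$. Hence $|\supp X_1|\le\kappa\dim(X_1U')$, and
$$
D(XU')\le\Delta(X_1U')\le\ln\kappa\le\ln\frac{\dim(XU)}{\dim X}=\Delta(X)-\Delta(XU).
$$
Since $D(XU)\le\Delta(XU)$, the lemma follows.
\end{proof}

The next lemma shows that a space of small defect is orthogonal to few monomials.

\begin{lemma}\label{lem-last}
Let $y\in A$ be injective and nowhere zero, let $N\ge|W|$ be an integer, and let $X$ be a nonzero subspace of $A$. Then $y^jX\subseteq H$ for at most $2ND(X)$ integers $j\in[0,N-1]$.
\end{lemma}

\begin{proof}
Choose $X'\subseteq X$ with $\Delta(X')=D(X)$. Put $S=\supp X'$ and $s=|S|$. If $y^jX\subseteq H$, then the restriction of $y^j$ to $S$ lies in the orthogonal complement of $X'$ in $K^S$, which has dimension $s-\dim X'$.

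Any $s$ consecutive powers of $y$ are linearly independent on $S$. So at most $s-\dim X'$ of them lie in this complement. We can cover $[0,N-1]$ by $\lceil N/s\rceil\le2N/s$ intervals of length $s$. The number in question is therefore at most
$$2N\Big(1-\frac{\dim X'}{s}\Big)=2N\big(1-e^{-D(X)}\big)\le2ND(X).\qedhere$$
\end{proof}

These lemmas combine into the following proposition.

\begin{proposition}\label{prop-blocks}
Let $p^k\ge|W|$ and $0\le s<b$, and let $X$ be a nonzero subspace of $A$. Let $j_s,\ldots,j_{b-1}$ be independent and uniform on $[0,p^k-1]$, and put $j=\sum_{t=s}^{b-1}p^{tk}j_t$. Then
$$\Pr[XV_j\subseteq H]\le 4\cdot2^{-(b-s)}D(X).$$
\end{proposition}

\begin{proof}
Put $X_s=X$ and $X_{t+1}=X_tV_{p^{tk}j_t}$. By \eqref{eq-nocarry}, we have $X_b=XV_j$.

The block $j_t$ is independent of $X_t$ and has the same distribution as $p^k-1-j_t$. Lemmas \ref{lem-compl} and \ref{lem-half} then give $\Ex D(X_{t+1})\le\frac12\Ex D(X_t)$. Consequently,
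$$\Ex D(X_{b-1})\le2^{-(b-1-s)}D(X).$$

Let $y=x^{p^{(b-1)k}}$. If $X_b\subseteq H$, then $y^{j_{b-1}}X_{b-1}\subseteq H$. Given $X_{b-1}$, this has probability at most $2D(X_{b-1})$ by Lemma \ref{lem-last}. Taking expectations finishes the proof.
\end{proof}

\subsection{Affine-invariant codes with short parity checks}

We now apply Proposition \ref{prop-blocks} to a subcode of the dual.

\begin{theorem}\label{thm-dual}
Let $\C$ be an affine-invariant code of length $n=p^m$ and rate $R$. Suppose that $\C^\perp$ has a subcode of dimension $h\ge1$ whose support has size $w\ge2$. Put $k=\lceil\log_pw\rceil$ and $b=\lfloor m/k\rfloor$. Then
$$R\le4\cdot2^{-b}\ln(w/h).$$
\end{theorem}

\begin{proof}
If $w=n$, then $b=1$ and $R\le1-h/n\le\ln(n/h)$.

Let $w<n$. As $\C^\perp$ is affine-invariant, we can translate the subcode so that its support $W$ avoids $0$. Let $Y\subseteq A$ be its $K$-span. Then $D(Y)\le\ln(w/h)$.

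Let $j$ be uniform on $[0,n-1]$ and put $j'=j\bmod p^{bk}$. Then $j'\preceq j$. If $j\in T$, then $x^a\in\C_K$ for all $a\preceq j'$ by Lemma \ref{lem-T}, and hence $YV_{j'}\subseteq H$. The $b$ blocks of $k$ digits of $j'$ are independent and uniform. The bound now follows from \eqref{eq-rate} and Proposition \ref{prop-blocks} with $s=0$.
\end{proof}

\begin{corollary}\label{cor-dual}
Every affine-invariant code of length $n=p^m$ and rate $0<R<1$ satisfies
$$d^\perp>\frac1p\,n^{1/B},\qquad\text{where } B=\log_2\frac{8\ln n}{R}.$$
\end{corollary}

\begin{proof}
Since $1\in\C_K$, we have $d^\perp\ge2$. Apply Theorem \ref{thm-dual} with $h=1$ and $w=d^\perp$. It gives $m/k<b+1\le B$. Thus $d^\perp>p^{k-1}>p^{m/B-1}$.
\end{proof}

We make three remarks on this corollary.
\begin{enumerate}
\item An algorithm that reads fewer than $d^\perp$ symbols cannot distinguish a random codeword from a random word. So the corollary also bounds the number of queries of any local tester.
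\item Applied to $\C^\perp$, it shows that every nonzero affine-invariant code of rate bounded away from $1$ has minimum distance at least $n^{(1-o(1))/\log_2\ln n}$.
\item The dual of a narrow-sense primitive BCH code is obtained by shortening the dual of its extension. Hence BCH codes of this type with rate bounded away from $0$ have dual distance at least $n^{(1-o(1))/\log_2\ln n}$. This includes designed distances of order $n/\ln n$, where the Carlitz--Uchiyama bound is vacuous.
\end{enumerate}

\section{The case that $\C$ is locally correctable}

For a single parity check of weight $w$, the initial defect is $\ln w$, and about $\log_2\ln w$ blocks are spent on removing it. In this section, we show that a local corrector supplies a space of checks whose expected defect is bounded after only one block.

\subsection{Auxiliary results about random erasures}

An \emph{$\varepsilon$-random subset} of a finite set contains each point independently with probability $\varepsilon$. We first extract from a corrector a small set on which some parity check survives random erasures.

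\begin{lemma}\label{lem-decoder}
Let $\C$ be $(r,\delta)$-locally correctable with $\delta n\ge2$, and put $\varepsilon=\delta/24$. Then there is a set $W$ of at most $r+1$ coordinates with the following property. If $E$ is an $\varepsilon$-random subset of $W$, then with probability at least $1/5$ some nonzero word of $\C^\perp$ has its support in $W\setminus E$.
\end{lemma}

\begin{proof}
Fix a coordinate $z$. Let $E$ be an $\varepsilon$-random subset of $\GF(n)$, and let $c$ be an independent uniform codeword. Form a word $g$ from $c$ by replacing the symbols in $E\cup\{z\}$ with independent uniform elements of $\GF(q)$. By Markov's inequality,
$$\Pr[\,|E|+1>\delta n\,]\le\Pr[\,|E|>\delta n/2\,]\le1/12.$$
So the corrector, run on $g$, returns $c(z)$ with probability at least $\frac23\cdot\frac{11}{12}=\frac{11}{18}$.

Fix its random choices so that this remains true. The corrector is then a $q$-ary decision tree of depth at most $r$, and we may assume that it never repeats a query. For a leaf $\lambda$, let $Q_\lambda$ be the set of positions read on the way to $\lambda$. We have $\sum_\lambda q^{-|Q_\lambda|}=1$. Let $F_\lambda$ be the event that some nonzero word of $\C^\perp$ has its support in $(Q_\lambda\setminus E)\cup\{z\}$. This event depends only on $E\setminus\{z\}$.

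Fix a set $E$ for which $F_\lambda$ fails. Then $c$ is uniformly distributed on the coordinates $(Q_\lambda\setminus E)\cup\{z\}$. It follows that $c(z)$ and the symbols of $g$ on $Q_\lambda$ are independent and uniform. The probability of reaching $\lambda$ and answering wrongly is thus at least $q^{-|Q_\lambda|}(1-1/q)$. Averaging over $E$ and summing over the leaves, we get
$$\frac7{18}\ge\frac12\sum_\lambda q^{-|Q_\lambda|}\big(1-\Pr[F_\lambda]\big).$$
Hence $\Pr[F_\lambda]\ge2/9$ for some $\lambda$. Take $W=Q_\lambda\cup\{z\}$. The probability that $F_\lambda$ holds and $z\notin E$ is at least $\frac29\cdot\frac{23}{24}>\frac15$.
\end{proof}

The next lemma is a variant of Marton's coupling argument \cite{Mar}. It is close to an inequality of Talagrand for two-point spaces \cite{Tal}.

\begin{lemma}\label{lem-coupling}
Let $0<\varepsilon<1$ and $0<\varepsilon'\le\varepsilon/2$. Let $\mathcal A$ be a family of subsets of a finite set, and suppose that an $\varepsilon$-random subset belongs to $\mathcal A$ with probability at least $\theta>0$. Then an $\varepsilon'$-random subset $E'$ can be coupled with a random set $G\in\mathcal A$ so that
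$$\Ex|E'\setminus G|\le7\,\frac{\varepsilon'}{\varepsilon}\ln\frac1\theta.$$
\end{lemma}

\begin{proof}
Let $G$ have the law of an $\varepsilon$-random subset conditioned on belonging to $\mathcal A$. List the points as $z_1,z_2,\ldots$, and let $\eta_i$ be the conditional probability that $z_i\in G$ given $G\cap\{z_1,\ldots,z_{i-1}\}$. Take independent variables $\xi_i$, uniform on the real unit interval. Put $z_i$ in $G$ when $\xi_i<\eta_i$, and in $E'$ when $\xi_i<\varepsilon'$. Both sets have the required laws, and
\begin{equation}\label{eq-couple}
\Ex|E'\setminus G|\le\varepsilon'\sum_i\Pr[\eta_i<\varepsilon/2].
\end{equation}

Write $\kl(\eta)=\eta\ln\frac\eta\varepsilon+(1-\eta)\ln\frac{1-\eta}{1-\varepsilon}$. The law of $G$ has relative entropy at most $\ln(1/\theta)$ with respect to the law of an $\varepsilon$-random subset. By the chain rule, $\sum_i\Ex\,\kl(\eta_i)\le\ln(1/\theta)$.

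The function $\kl$ is nonnegative, and it decreases for $0\le\eta\le\varepsilon$. Using $\ln t\ge1-1/t$ in its second term, we find
$$\kl(\varepsilon/2)\ge\frac\varepsilon2(1-\ln2)\ge\frac\varepsilon7.$$
Therefore $\sum_i\Pr[\eta_i<\varepsilon/2]\le(7/\varepsilon)\ln(1/\theta)$. Substituting this into \eqref{eq-couple} proves the lemma.
\end{proof}

We return to the notation of Section \ref{sec-blocks}. Multiplication by a polynomial of degree less than $L$ can create $L-1$ prescribed zeros. Together with the coupling, this turns survival under erasures into a bound on the defect.

\begin{lemma}\label{lem-dense}
Let $w=|W|$ and $0<\varepsilon<1$, and let $Y$ be a subspace of $A$. Suppose that with probability at least $1/5$ some nonzero element of $Y$ vanishes on an $\varepsilon$-random subset $E$ of $W$. Then for every injective $y\in A$ and every integer $L\ge1$,
$$D\big(YP_L(y)\big)\le\ln\frac4\varepsilon+\ln^+\frac{7\ln(5w)}{L}.$$
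\end{lemma}

\begin{proof}
For $z\in\supp Y$, let $\pi_z$ be the probability that some $f\in Y$ vanishes on $E$ and has $f(z)\ne0$. If $\pi_z<1/(5w)$ for some such $z$, replace $Y$ by $\{f\in Y:f(z)=0\}$, recompute the probabilities, and repeat. Each step shrinks the support, so there are at most $w$ steps. Each step lowers the probability in the hypothesis by less than $1/(5w)$. We therefore end with a nonzero subspace $Y'$, with support $S$, for which $\pi_z\ge1/(5w)$ at every $z\in S$. Put
$$Z=Y'P_L(y),\qquad \varepsilon'=\frac\varepsilon2\min\Big\{1,\frac{L}{7\ln(5w)}\Big\}.$$
Then $\supp Z=S$. Let $E'$ be an $\varepsilon'$-random subset of $S$.

Fix $z\in S$, and put $E'_z=E'\setminus\{z\}$. Let $\mathcal A$ consist of the subsets of $S\setminus\{z\}$ on which some $f\in Y'$ with $f(z)\ne0$ vanishes. By Lemma \ref{lem-coupling} with $\theta=1/(5w)$, we can couple $E'_z$ with $G\in\mathcal A$ so that $\Ex|E'_z\setminus G|\le L/2$. Thus $|E'_z\setminus G|\le L-1$ with probability at least $1/2$. In that case, take $f\in Y'$ vanishing on $G$ with $f(z)\neq0$. The function
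$$f\cdot\prod_{z'\in E'_z\setminus G}\big(y-y(z')\big)$$
lies in $Z$ and vanishes on $E'_z$. It is nonzero at $z$ because $y$ is injective.

Call $z$ a \emph{pivot} if $z\in E'$ and some element of $Z$ vanishes on $E'_z$ but not at $z$. These two conditions are independent, so each $z\in S$ is a pivot with probability at least $\varepsilon'/2$. The elements attached to distinct pivots are linearly independent, as one sees by restricting them to $E'$. Hence $\dim Z\ge\varepsilon'|S|/2$. This gives $D(YP_L(y))\le\Delta(Z)\le\ln(2/\varepsilon')$, which is the stated bound.
\end{proof}

By \eqref{eq-run}, a run of digits equal to $p-1$ provides a space $P_L(y)$. The following standard estimate shows that one random block provides $L$ of order $k$, which is the size that Lemma \ref{lem-dense} requires.

\begin{lemma}\label{lem-runs}
Let $j$ be uniform on $[0,p^k-1]$. Let $\ell(j)\ge0$ be the largest number of consecutive digits of $j$ equal to $p-1$. Then
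$$\Ex\ln^+\big(k/p^{\ell(j)}\big)\le1+\ln(6p).$$
\end{lemma}

\begin{proof}
We first show that $\Pr[\ell(j)<\ell]\le6p^\ell/k$ for every $\ell\ge1$. We may assume $p^\ell\le k$, and then $\ell\le k/2$. Let $N$ count the positions at which $\ell$ consecutive digits equal to $p-1$ begin. Then
$$\Ex N=(k-\ell+1)p^{-\ell}\ge k/(2p^\ell).$$
Two positions at distance $t<\ell$ are both counted with probability $p^{-\ell-t}$, and positions further apart are counted independently. So the variance of $N$ is at most $(1+2\sum_{t\ge1}p^{-t})\Ex N\le3\Ex N$. Chebyshev's inequality gives $\Pr[N=0]\le3/\Ex N\le6p^\ell/k$.

It follows that $\Pr[p^{\ell(j)}<\tau]\le6p\tau/k$ for all real $\tau>0$. Indeed, the probability is zero for $\tau\le1$, and otherwise we take $\ell=\lceil\log_p\tau\rceil$. Putting $\tau=ke^{-t}$, we bound the expectation by
$$\int_0^\infty\min\{1,6pe^{-t}\}\,dt=1+\ln(6p).\qedhere$$
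\end{proof}

\subsection{Affine-invariant codes with an $r$-query corrector}

We can now prove the main result of this paper.

\begin{theorem}\label{thm-lcc}
Let $\C$ be an affine-invariant code of length $n=p^m$ and rate $R$. Suppose that $\C$ is $(r,\delta)$-locally correctable with $\delta n\ge2$. Put $k=\lceil\log_p(r+1)\rceil$ and $b=\lfloor m/k\rfloor$. Then
$$R\le16\cdot2^{-b}\ln(120p/\delta).$$
\end{theorem}

\begin{proof}
The right side exceeds $1$ when $b\le1$, so let $b\ge2$. Take $\varepsilon=\delta/24$ and $W$ from Lemma \ref{lem-decoder}. Since $|W|\le p^k<n$, we may translate $W$ so that $0\notin W$. Let $Y\subseteq A$ be the $K$-span of the words of $\C^\perp$ with support in $W$. Then $Y$ satisfies the hypothesis of Lemma \ref{lem-dense}.

Let $j$ be uniform on $[0,n-1]$, and write
$$j\bmod p^{bk}=j_0+j',\qquad j'=\sum_{t=1}^{b-1}p^{tk}j_t,$$
where $j_0,\ldots,j_{b-1}\in[0,p^k-1]$. Put $X=YV_{j_0}$ and $L=p^{\ell(j_0)}$. By \eqref{eq-run}, the space $V_{j_0}$ contains $P_L(x^{p^i})$ for some $i$. As $\ln(5|W|)\le k\ln(5p)$, Lemma \ref{lem-dense} gives
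$$D(X)\le\ln\frac{28\ln(5p)}{\varepsilon}+\ln^+\frac kL.$$
By Lemma \ref{lem-runs} and the inequality $\ln(5p)\le1.2p$,
$$\Ex D(X)\le\ln\frac{4032\,e\,p\ln(5p)}{\delta}\le2\ln\frac{120p}{\delta}.$$

If $j\in T$, then $XV_{j'}=YV_{j_0+j'}\subseteq H$ by \eqref{eq-nocarry} and Lemma \ref{lem-T}. Condition on $j_0$ and apply Proposition \ref{prop-blocks} with $s=1$. By \eqref{eq-rate}, we obtain
$$R\le8\cdot2^{-b}\,\Ex D(X)\le16\cdot2^{-b}\ln(120p/\delta).\qedhere$$
\end{proof}

\begin{corollary}\label{cor-lcc}
Under the assumptions of Theorem \ref{thm-lcc}, if $R>0$, then
$$r>\frac1p\,n^{1/B},\qquad\text{where } B=\log_2\frac{32\ln(120p/\delta)}{R}.$$
In particular, $r\ge n^{\Omega(1)}$ when $R$ and $\delta$ are bounded away from $0$.
\end{corollary}

\begin{proof}
Theorem \ref{thm-lcc} gives $m/k<b+1\le B$, and the definition of $k$ gives $r\ge p^{k-1}$.
\end{proof}

\section{The case of lifted Reed--Solomon codes}

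In this section, we compare our bounds with the codes of \cite{GKS}. Let $b\ge2$ and $1\le s\le k$, and put $q=p^k$ and $n=q^b$. The \emph{lifted Reed--Solomon code} $\mathcal L_{(b,k,s)}$ consists of all $f:\GF(n)\to\GF(q)$ such that, for every $u\in\GF(n)^*$ and $v\in\GF(n)$, the function $t\mapsto f(ut+v)$ on $\GF(q)$ has degree less than $q-p^{k-s}$. It is affine-invariant.

The next proposition and its proof are due to Guo, Kopparty and Sudan, who treated $p=2$. We give the argument because we need the explicit parameters.

\begin{proposition}\label{prop-lift}
Let $\ell=\lceil\log_pb\rceil+1$, $s=b\ell p^{b\ell}$ and $k\ge s$. Then $\mathcal L_{(b,k,s)}$ has rate at least $1-e^{-b}$ and dual distance at most $n^{1/b}$. Furthermore, it is $(n^{1/b}-1,\,p^{-s}/6)$-locally correctable.
\end{proposition}

\begin{proof}
Split the digits of $j\in[0,n-1]$ into $b$ blocks of length $k$, and split the positions $[k-s,k-1]$ into $s/\ell$ intervals of length $\ell$. Call $j$ \emph{good} if all $b$ blocks vanish on one common interval. The fraction of exponents that are not good is $(1-p^{-b\ell})^{s/\ell}\le e^{-b}$.

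Let $j$ be good, let $i$ be the top position of such an interval, and let $0\ne a\preceq j$. On $\GF(q)$ we have $t^a=t^{a^*}$, where $a^*\in[1,q-1]$ is congruent modulo $q-1$ to the sum of the blocks of $a$. Multiplication by $p^{k-1-i}$ modulo $q-1$ rotates each block into an integer less than $p^{k-\ell}$. The sum of the rotated blocks is positive and less than $bp^{k-\ell}\le p^{k-1}$, so it is the corresponding rotation of $a^*$. Hence digit $i$ of $a^*$ is zero, and $a^*<q-p^{k-s}$.

By Lucas' theorem, $(ut+v)^j$ is a combination of the $t^a$ with $a\preceq j$. Thus $x^j$ satisfies the linear equations defining the code. These have coefficients in $\GF(q)$, so $j$ lies in the degree set. This proves the bound on the rate.

Every codeword has degree less than $q-1$ on $\GF(q)$, and so sums to zero there. Therefore $d^\perp\le q$.

To correct position $z$, choose $u\in\GF(n)^*$ uniformly and read the positions $ut+z$ with $t\in\GF(q)^*$. The expected number of errors read is at most $\delta q$. Distinct polynomials of degree less than $q-p^{k-s}$ differ in at least $p^{k-s}$ of these positions. So the nearest polynomial is the right one except with probability at most $2\delta p^s$, which is $1/3$ for $\delta=p^{-s}/6$. Return its value at $t=0$.
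\end{proof}

Combining this proposition with our bounds gives the following theorem.

\begin{theorem}\label{thm-tight}
Fix a prime $p$ and a number $0<R<1$.

1) Let $d(n)$ be the least dual distance of an affine-invariant code of length $n=p^m$ whose rate is at least $R$ and less than $1$. Then
$$\frac{\ln2-o(1)}{\ln\ln n}\le\frac{\ln d(n)}{\ln n}\le\frac{(1+o(1))\ln\ln\ln n}{\ln\ln n},$$
where the lower bound holds as $m\to\infty$ and the upper bound holds along an infinite sequence of $m$.

2) Let $\delta(b)$ be the supremum of all $\delta$ for which there are arbitrarily long affine-invariant codes of rate at least $R$ that are $(r,\delta)$-locally correctable with $r\le n^{1/b}$. Then, as $b\to\infty$,
$$b\ln2-O(1)\le\ln\ln\frac1{\delta(b)}\le(1+o(1))\,b\ln b.$$
\end{theorem}

\begin{proof}
In Proposition \ref{prop-lift} we have $\ln s=(1+o(1))b\ln b$, and the rate exceeds $R$ for large $b$.

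1) The lower bound follows from Corollary \ref{cor-dual}. For the upper bound take $k=s$. Then $m=bs$ and $\ln\ln n=(1+o(1))b\ln b$. Hence $1/b=(1+o(1))\ln\ln\ln n/\ln\ln n$.

2) The upper bound follows from $\delta(b)\ge p^{-s}/6$. For the lower bound, let $n\to\infty$ in Corollary \ref{cor-lcc}. This yields $B\ge b$, and so $\ln(120p/\delta)\ge2^bR/32$.
\end{proof}

When $k=s$, the code is defined by the equations $\sum_{t\in\GF(q)}f(ut+v)=0$, whose coefficients lie in $\GF(p)$. The upper bound in 1) is therefore attained by $p$-ary codes as well.

It was noted in \cite{GKS} that lifted codes tolerate a much smaller fraction of errors than multiplicity codes. Part 2) shows that a loss doubly exponential in $b$ is unavoidable for all affine-invariant codes.

\section{Conclusions and remarks}

We bounded the dimension of a linear affine-invariant code in terms of its short parity checks (Theorem \ref{thm-dual}) and in terms of its local corrector (Theorem \ref{thm-lcc}). At constant rate and constant error fraction, the number of queries must be a power of the length (Corollary \ref{cor-lcc}). By \cite{GKS}, every positive exponent is attainable for a small enough error fraction, so the question of subpolynomial local correction is settled for this class. Allowing a vanishing error fraction does not close the gap to general codes. By Corollary \ref{cor-dual}, no affine-invariant code can match the locality of the multiplicity codes used in \cite{KMRS}.

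The precise trade-off is not determined here. Our argument gains a factor $2$ for each block of digits, whereas the construction pays a factor of order $b$. This leaves the factors $\ln\ln\ln n$ and $\ln b$ in Theorem \ref{thm-tight}. The introduction of the arXiv version of \cite{KMRS} states a bound of $n^{O(1/\ln\ln n)}$ queries obtained from lifted codes. That would match our lower bound up to the constant in the exponent, but the count in Proposition \ref{prop-lift} gives only the weaker estimate stated above.

Our proofs use linearity, and they use the monomial basis of Lemma \ref{lem-T}. It would be interesting to know whether similar bounds hold for nonlinear affine-invariant codes, and for codes invariant under other doubly transitive groups.

\begin{thebibliography}{99}

\bibitem{BS} E. Ben-Sasson, M. Sudan, Limits on the rate of locally testable affine-invariant codes, in: Proc. APPROX-RANDOM 2011; ECCC Report TR10-108.

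\bibitem{BG} A. Bhattacharyya, S. Gopi, Lower bounds for constant query affine-invariant LCCs and LTCs, in: Proc. CCC 2016; arXiv:1511.07558.

\bibitem{GKS} A. Guo, S. Kopparty, M. Sudan, New affine-invariant codes from lifting, in: Proc. ITCS 2013; arXiv:1208.5413.

\bibitem{GSVW} V. Guruswami, M. Sudan, A. Velingker, C. Wang, Limitations on testable affine-invariant codes in the high-rate regime, in: Proc. SODA 2015; ECCC Report TR14-067.

\bibitem{KLP} T. Kasami, S. Lin, W. W. Peterson, Some results on cyclic codes which are invariant under the affine group and their applications, Inform. Control 11 (1967) 475--496.

\bibitem{KT} J. Katz, L. Trevisan, On the efficiency of local decoding procedures for error-correcting codes, in: Proc. STOC 2000.

\bibitem{KS} T. Kaufman, M. Sudan, Algebraic property testing: the role of invariance, in: Proc. STOC 2008.

\bibitem{KMRS} S. Kopparty, O. Meir, N. Ron-Zewi, S. Saraf, High-rate locally correctable and locally testable codes with sub-polynomial query complexity, J. ACM 64 (2017); arXiv:1504.05653.

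\bibitem{KSY} S. Kopparty, S. Saraf, S. Yekhanin, High-rate codes with sublinear-time decoding, J. ACM 61 (2014).

\bibitem{Lec} C. Lecouvey, Pl\"unnecke and Kneser type theorems for dimension estimates, Combinatorica 34 (2014); arXiv:1109.0134.

\bibitem{LDL} H. Liu, C. Ding, C. Li, Dimensions of three types of BCH codes over $\GF(q)$, Discrete Math. 340 (2017) 1910--1927.

\bibitem{Mar} K. Marton, A simple proof of the blowing-up lemma, IEEE Trans. Inform. Theory 32 (1986) 445--446.

\bibitem{Pet} G. Petridis, New proofs of Pl\"unnecke-type estimates for product sets in groups, Combinatorica 32 (2012) 721--733.

\bibitem{Tal} M. Talagrand, Concentration of measure and isoperimetric inequalities in product spaces, Publ. Math. IH\'ES 81 (1995) 73--205.

\end{thebibliography}

\end{document}
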